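\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Hol}{Hol}

\begin{document}

\title[A short proof of Seshadri's theorem]{A short proof of Seshadri's theorem\\
on nonnegative isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Seshadri's classification of compact, locally
irreducible manifolds with nonnegative isotropic curvature. It includes a proof
of the version of Frankel's conjecture on which the classification rests.
Instead of representing a generator of $\pi_2$ by one rational curve, we show
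that in complex dimension $m$ the Chern number of every rational curve is
divisible by $m+1$. The holonomy computations are replaced by one average.
\end{abstract}
\maketitle

\section{Introduction}

Manifolds are connected and have no boundary. The \emph{isotropic curvature} of
an orthonormal four-frame is
\[
\iso(e_1,e_2,e_3,e_4)=R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}.
\]
A metric is \emph{locally irreducible} if its restricted holonomy group $\Hol^0$
acts irreducibly.

\begin{thm}[Seshadri \cite{Ses}]\label{main}
Let $(M^n,g)$, $n\ge4$, be a compact, orientable, locally irreducible Riemannian
manifold with nonnegative isotropic curvature. Then one of the following holds:
\begin{enumerate}
\item[(i)] $M$ admits a metric with positive isotropic curvature;
\item[(ii)] $(M,g)$ is locally symmetric;
\item[(iii)] $(M,g)$ is K\"ahler and biholomorphic to $\CP^{n/2}$;
\item[(iv)] $(M,g)$ is quaternionic-K\"ahler.
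\end{enumerate}
\end{thm}

\subsection*{Known results and proofs}
Micallef and Wang \cite{MW} proved a version in dimension four. Brendle \cite{Br}
showed that the manifolds in (iv) are locally symmetric. The known proofs of
Theorem~\ref{main} have two halves. The first uses Berger's holonomy theorem, the
strong maximum principle of Brendle and Schoen \cite{BS2}, and computations with
rotated frames \cite{Ses,Br,GZ}. It reduces the theorem to the following form of
Frankel's conjecture.

\begin{thm}[Chen \cite{Ch} and Gu--Zhang \cite{GZ}, after Mori \cite{Mo} and
Siu--Yau \cite{SY}]\label{frankel}
A compact K\"ahler manifold of complex dimension $m\ge2$ with positive orthogonal
bisectional curvature is biholomorphic to $\CP^m$.
\end{thm}

The second half, which is much longer, proves this theorem or the case of it that
is needed. There are three known routes.

\smallskip
(a) \emph{Harmonic spheres.} This is the method of Siu and Yau, followed by Seaman
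\cite{Sea} and Seshadri. The most direct version I know is that of Feng, Liu and
Wan \cite{FLW}. One proves simple connectivity from Yau's solution of the Calabi
conjecture, and minimizes energy in a generator of $\pi_2$ modulo torsion. The
minimizer may split into holomorphic and antiholomorphic spheres. To exclude this,
one proves that the deformations of a rational curve realize a generic tangent
direction, moves two oppositely oriented spheres until they are tangent, and
lowers the energy by surgery. The Kobayashi--Ochiai criterion finishes the proof.

(b) \emph{Mori's method} (\cite{Mo}, \cite[V.3]{Kol}). One produces a rational
curve, by reduction modulo $p$ or by the recent analytic construction of Du, Guo
and Xie \cite{DGX}. One lowers its degree by bend-and-break, and then reconstructs
$\CP^m$ from the family of minimal curves through a point.

(c) \emph{K\"ahler--Ricci flow} \cite{Ch,GZ,Wi}. Using Perelman's estimates, one
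flows to positive bisectional curvature. One then applies a solution of Frankel's
conjecture \cite{Mo,SY,HS}.

\subsection*{What is new}
Theorems~\ref{main} and~\ref{frankel} are known. We give a simpler proof of both,
based on three observations.

\begin{enumerate}
\item \emph{Splitting need not be excluded.} The Kobayashi--Ochiai criterion only
requires $c_1$ to be positive and divisible by $m+1$. Unlike the inequality
$c_1\ge m+1$ used in (a), divisibility survives taking differences of homology
classes. It therefore suffices to show that $c_1=m+1$ on rational curves that
cannot break. This is a special case of Mori's bend-and-break, and we prove it by
applying the maximum principle to products of Taylor coefficients
(Lemma~\ref{degree}).

\item \emph{One vanishing statement suffices.} Lemma~\ref{vanish} shows at once
that minimizing spheres are holomorphic or antiholomorphic and that rational
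curves deform freely with two points fixed. It merges two separate curvature
arguments of route (a).

\item \emph{One average replaces the frame computations.} Averaging the curvature
tensor over the holonomy group treats $SO(n)$ and $U(m)$ together. We apply
Berger's theorem before starting the flow, so no limit $t\to0$ is needed.
\end{enumerate}

Compared with (a), this removes the Calabi conjecture, the energy identity for a
split minimizer, the generic tangency theorem and the surgery. Compared with (b),
it needs neither a general existence theorem for rational curves nor the
reconstruction. It uses the Ricci flow only for a short time.

The test section and the orthogonality argument in Lemma~\ref{vanish} come from
Siu--Yau, Siu and Futaki (see \cite{FLW}). Averaging over holonomy goes back to
Simons \cite{Si}. To my knowledge, the divisibility argument in (1) is new.

\section{Conventions and quoted results}

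Put $K(u,v)=R(u,v,u,v)$, with the sign that makes the sphere positively curved.
Extend $g$ and $R$ complex multilinearly. Then
$\iso(e_1,\dots,e_4)=R(\zeta,\eta,\bar\zeta,\bar\eta)$, where $\zeta=e_1+ie_2$ and
$\eta=e_3+ie_4$. On a K\"ahler manifold put
\[
B(u,v)=R(u,Ju,v,Jv)=K(u,v)+K(u,Jv).
\]
\emph{Positive orthogonal bisectional curvature} means that $B(u,v)>0$ whenever
$u,Ju,v,Jv$ are orthonormal. For such vectors the K\"ahler symmetries give
\begin{equation}\label{isoB}
\iso(u,-Ju,v,Jv)=4B(u,v).
\end{equation}
Taking $X=u-iJu$ and $Y=v+iJv$, we see that the condition is equivalent to
\begin{equation}\label{pob}
R(X,Y,\bar X,\bar Y)>0\quad\text{for all nonzero $X\in T^{1,0}$, $Y\in T^{0,1}$
with $g(X,Y)=0$.}
\end{equation}

A \emph{rational curve} in a complex manifold $N$ is a nonconstant holomorphic map
$\CP^1\to N$, and its \emph{class} is its class in $H_2(N,\Z)$. A
\emph{minimizing sphere} is a smooth map $\CP^1\to N$ of least energy in its
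homotopy class. In a K\"ahler manifold every rational curve is minimizing, by
Wirtinger's inequality. We write $z=x+iy$ for the coordinate on
$\CP^1=\C\cup\{\infty\}$.

Besides textbook facts, we use the following results. Those labelled (Q1)--(Q5)
are also quoted in \cite{Ses}. The two parts of (Q6) are general facts about
holomorphic spheres and involve no curvature.

\begin{enumerate}
\item[(Q1)] (Berger's theorem; \cite[Chapter 10]{Be}.) If a metric on $M^n$ is
locally irreducible, not locally symmetric and not Ricci-flat, then $\Hol^0$ is
$SO(n)$, or $U(m)$ with $n=2m$, or $Sp(r)Sp(1)$ with $n=4r\ge8$.

\item[(Q2)] Let $g(t)$, $0\le t<T$, be the Ricci flow of a metric $g$ on a compact
manifold. If $g$ is K\"ahler, then $g(t)$ is K\"ahler for the same complex
structure \cite{Ha}. If $g$ has nonnegative isotropic curvature, then so does
$g(t)$ \cite{BS1,Ng}, and for each $t>0$ the set of $g(t)$-orthonormal four-frames
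with $\iso=0$ is invariant under parallel transport \cite[Proposition 8]{BS2}.

\item[(Q3)] (Sacks--Uhlenbeck \cite[\S5]{SU}.) If $N$ is a compact, simply
connected Riemannian manifold, the classes of minimizing spheres generate
$\pi_2(N)=H_2(N,\Z)$.

\item[(Q4)] (First and second variation; \cite{MM}.) A minimizing sphere $f$
satisfies $\nabla_{\bar z}f_z=0$, and for every smooth section $s$ of
$f^*TN\otimes\C$,
\[
\int_\C R(f_z,s,f_{\bar z},\bar s)\,dx\,dy\le\int_\C|\nabla_{\bar z}s|^2\,dx\,dy .
\]

\item[(Q5)] (Kobayashi--Ochiai \cite{KO}.) If a compact complex $m$-manifold $N$
has a positive line bundle $L$ with $c_1(N)=(m+1)c_1(L)$, then $N$ is
biholomorphic to $\CP^m$.

\item[(Q6)] Let $N$ be a compact K\"ahler manifold.

\noindent(a) (\cite{Do}; \cite{Kod}, applied to graphs.) The holomorphic maps
$\CP^1\to N$, with the topology of uniform convergence, form a complex space for
which $(f,z)\mapsto f(z)$ is holomorphic. If $H^1(f^*T^{1,0}N)=0$, this space is
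smooth at $f$, with tangent space $H^0(f^*T^{1,0}N)$.

\noindent(b) (Gromov compactness; \cite[Chapter 5]{MS}.) Call a class
\emph{indecomposable} if it is not a sum of two or more classes of rational
curves. Every sequence of rational curves in a fixed indecomposable class has a
subsequence which, after M\"obius reparametrizations, converges uniformly to a
rational curve in that class.
\end{enumerate}

\section{Proof of Theorem \ref{frankel}}

In this section $N$ is a compact K\"ahler manifold of complex dimension $m\ge2$
that satisfies \eqref{pob}. We write $\omega$ for its K\"ahler form and
$c_1=c_1(N)$. For a smooth map $f:\CP^1\to N$, the operator $\nabla_{\bar z}$
makes $f^*T^{1,0}N$ and $f^*T^{0,1}N$ holomorphic bundles, since the base is a
Riemann surface. They are dual to each other under $g$. If $f$ is holomorphic,
this is the usual holomorphic structure on $f^*T^{1,0}N$.

\begin{lem}\label{vanish}
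Let $f$ be a minimizing sphere that is neither constant nor antiholomorphic. Then
$H^0(f^*T^{0,1}N)=0$, and $f$ is holomorphic.
\end{lem}

\begin{proof}
Write $f_z=X+Y$, with $X$ of type $(1,0)$ and $Y$ of type $(0,1)$. The vector
field $\partial_z$ is holomorphic on $\CP^1$ and vanishes at $\infty$. By (Q4),
$X$ and $Y$ are therefore global holomorphic sections that vanish at $\infty$. By
hypothesis $X\not\equiv0$.

Let $s\in H^0(f^*T^{0,1}N)$. The holomorphic function $g(X,s)$ vanishes at
$\infty$, so it is zero. Since $N$ is K\"ahler, $R(Y,s,\cdot,\cdot)=0$. Hence (Q4)
gives
\[
\int_\C R(X,s,\bar X,\bar s)\,dx\,dy\le0 .
\]
If $s\not\equiv0$, the integrand is positive outside a finite set by \eqref{pob},
which is impossible. Thus $s=0$. In particular $Y=0$, so $f$ is holomorphic.
\end{proof}

\begin{lem}\label{degree}
If $A$ is the class of a rational curve, then $c_1(A)\ge m+1$. Equality holds if
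$A$ is indecomposable.
\end{lem}

\begin{proof}
Parametrize a rational curve $f_0$ of class $A$ so that $p=f_0(0)$ and
$q=f_0(\infty)$ are distinct. Let $\cH$ be the set of rational curves $f$ of class
$A$ with $f(0)=p$ and $f(\infty)=q$.

For $f\in\cH$ put $E=f^*T^{1,0}N$. The canonical bundle of $\CP^1$ is
$\mathcal O(-[0]-[\infty])$, so Serre duality and Lemma~\ref{vanish} give
\[
H^1\bigl(E(-[0]-[\infty])\bigr)\cong H^0(E^*)^*=0 .
\]
Hence $H^1(E)=0$, and evaluation $H^0(E)\to E_0\oplus E_\infty$ is onto. By (Q6a),
the implicit function theorem and Riemann--Roch, $\cH$ is a complex manifold with
\[
\dim\cH=h^0(E)-2m=c_1(A)-m .
\]
The group $\C^*$ acts on $\cH$ by $f(z)\mapsto f(\lambda z)$, and no orbit is a
point. So $\dim\cH\ge1$, which is the inequality. Now let $A$ be indecomposable.
We must show that $\dim\cH=1$.

First, \emph{$\cH$ is sequentially compact modulo $\C^*$.} Let $f_\nu\in\cH$. By
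(Q6b), along a subsequence there are M\"obius maps $\phi_\nu$ with
$f_\nu\circ\phi_\nu\to h$ uniformly. We may assume that $\phi_\nu^{-1}(0)$ and
$\phi_\nu^{-1}(\infty)$ converge. Their limits are distinct, because $h$ sends
them to $p$ and $q$. So there are M\"obius maps $\psi_\nu$, converging to a
M\"obius map $\psi$, such that $\phi_\nu\circ\psi_\nu$ fixes $0$ and $\infty$.
Then $\phi_\nu\circ\psi_\nu\in\C^*$ and
$f_\nu\circ\phi_\nu\circ\psi_\nu\to h\circ\psi\in\cH$, as claimed.

The components of $\cH$ are closed and $\C^*$-invariant. An invariant holomorphic
function therefore attains its maximum modulus on each component, and so is
locally constant.

Fix holomorphic coordinates centred at $p$ and at $q$, and expand each $f\in\cH$ as
\[
f(z)=\sum_{j\ge1}a_j(f)\,z^j\quad\text{near }0,\qquad
f(z)=\sum_{k\ge1}b_k(f)\,z^{-k}\quad\text{near }\infty .
\]
The maps $a_j,b_k:\cH\to\C^m$ are holomorphic, and $\lambda\in\C^*$ multiplies
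them by $\lambda^j$ and $\lambda^{-k}$. Choose $k$ and an entry $b$ of $b_k$ with
$b(f_0)\ne0$. For every $j$ and every entry $a$ of $a_j$, the function $a^kb^j$ is
invariant, hence locally constant.

The level set $\{b=b(f_0)\}$ is a smooth hypersurface in $\cH$, since at each of
its points $b$ has nonzero derivative along the orbit. On its component through
$f_0$, every $a^k$ is constant, and hence so is every $a$. All curves in this
component thus have the same Taylor series at $0$. The component is therefore the
single point $f_0$, and $\dim\cH=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frankel}]
Assume first that $N$ is simply connected.

\emph{Divisibility.} By Lemma~\ref{degree} and induction on the positive integer
$c_1(A)$, the number $m+1$ divides $c_1(A)$ for every class $A$ of a rational
curve. These classes generate $H_2(N,\Z)$, by (Q3) and Lemma~\ref{vanish}. Indeed,
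precomposing an antiholomorphic sphere with $z\mapsto\bar z$ makes it holomorphic
and changes only the sign of its class. Since
$H^2(N,\Z)=\operatorname{Hom}(H_2(N,\Z),\Z)$, we obtain
\[
c_1=(m+1)\,\xi\qquad\text{for some }\xi\in H^2(N,\Z).
\]

\emph{Positivity.} This step is the Bochner argument of Bishop and Goldberg
\cite{BG}. Let $\alpha$ be the harmonic real $(1,1)$-form representing $c_1$. At
each point write $\alpha=\sum\mu_i\,e_i\wedge Je_i$ in a unitary frame. The
curvature term in the Weitzenb\"ock formula is
$2\sum_i\Ric(e_i,e_i)\mu_i^2-2\sum_{i,j}B(e_i,e_j)\mu_i\mu_j$, and
$\Ric(e_i,e_i)=\sum_jB(e_i,e_j)$. Therefore
\[
0=\int_N\Bigl(|\nabla\alpha|^2+2\sum_{i<j}B(e_i,e_j)(\mu_i-\mu_j)^2\Bigr),
\]
and $\alpha=\mu\omega$ for a constant $\mu$. Since $[\omega]\ne0$, we have
$H_2(N,\Z)\ne0$, so a rational curve exists. Both $c_1$ and $[\omega]$ are
positive on it, so $\mu>0$. By the Lefschetz $(1,1)$ theorem, $\xi=c_1(L)$ for a
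positive line bundle $L$. Now (Q5) gives $N\cong\CP^m$.

\emph{The fundamental group.} Now drop the assumption that $N$ is simply
connected. By compactness, the orthogonal bisectional curvature is at least some
$\delta>0$. Let $\gamma:[0,\ell]\to\widetilde N$ be a unit speed minimizing
geodesic in the universal cover. Choose a parallel unit field $v$ orthogonal to
$\gamma'$ and $J\gamma'$. Adding the second variations in the directions
$\sin(\pi t/\ell)\,v$ and $\sin(\pi t/\ell)\,Jv$, as in Myers' theorem, gives
$2\pi^2/\ell^2\ge\delta$. So $\widetilde N$ is compact, and
$\widetilde N\cong\CP^m$ by the case already proved. Finally,
\begin{equation}\label{fix}
\text{every orientation-preserving diffeomorphism of $\CP^m$ has a fixed point.}
\end{equation}
Indeed, it acts on $H^2$ by a sign $\varepsilon$ with $\varepsilon^m=1$, so its
Lefschetz number $1+\varepsilon+\dots+\varepsilon^m$ is $m+1$ or $1$. Hence the
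deck group is trivial, and $N=\widetilde N$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Step 1: $\scal\ge0$ and $\Ric\not\equiv0$}
Take an orthonormal basis, and sum the inequalities
$\iso(e_1,e_2,e_k,\pm e_l)\ge0$ over both signs and all $3\le k<l\le n$. After
division by $2(n-3)$ this gives
\[
\Ric(e_1,e_1)+\Ric(e_2,e_2)\ge2K(e_1,e_2).
\]
Summing over all pairs of basis vectors gives $(n-1)\scal\ge\scal$, so $\scal\ge0$.
If $\Ric\equiv0$, then $K\le0$ and $\scal=0$, so $g$ is flat. This contradicts
local irreducibility.

\subsection*{Step 2: holonomy}
Assume that (ii) fails. By (Q1), $\Hol^0$ is $SO(n)$, $U(m)$, or $Sp(r)Sp(1)$ with
$r\ge2$.

In the last case, let $h$ belong to the full holonomy group. It normalizes
$\Hol^0$, and hence the factor $Sp(1)$. All automorphisms of $Sp(1)$ are inner.
So, after multiplication by an element of $Sp(1)$, the isometry $h$ commutes with
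$Sp(1)$, which means that it lies in $Sp(r)$. The full holonomy group is therefore
$Sp(r)Sp(1)$, and (iv) holds.

If $\Hol^0=SO(n)$, put $M'=M$. If $\Hol^0=U(m)$, the universal cover has exactly
two parallel complex structures $\pm J$, and the deck group permutes them. So $J$
descends to a cover $M'\to M$ of degree at most two, and $(M',g,J)$ is a compact
K\"ahler manifold.

\subsection*{Step 3: the flow}
Let $g(t)$ be the Ricci flow of $g$ on $M'$. By Step~1 and the strong maximum
principle for $\partial_t\scal=\Delta\scal+2|\Ric|^2$, we have $\scal>0$ for
$t>0$.

For small $t$, the group $\Hol^0(g(t))$ is still $SO(n)$, respectively $U(m)$. It
is contained in that group, by (Q2) in the K\"ahler case. Conversely, by the
Ambrose--Singer theorem, the holonomy algebra of $g$ has a basis of curvature
endomorphisms transported along finitely many paths. The corresponding elements
for $g(t)$ remain linearly independent for small $t$, so the dimension does not
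drop. Fix such a $t>0$.

\subsection*{Step 4: averaging}
Let $R$ be the curvature tensor of $g(t)$ at an arbitrary point, and let $G$ be
the restricted holonomy group there. Using normalized Haar measure, put
\[
\widehat R=\int_G h^*R\,dh .
\]
This is a $G$-invariant algebraic curvature tensor, of K\"ahler type if $G=U(m)$.
It has the same positive scalar curvature as $R$. Since $SO(n)$ is transitive on
real planes and $U(m)$ on complex lines, $\widehat R$ has constant sectional,
respectively constant holomorphic sectional, curvature. It is therefore a positive
multiple of the curvature tensor of $S^n$, respectively $\CP^m$.

By (Q2), if a frame has $\iso=0$ for $R$, then so does its whole $G$-orbit.
\emph{Hence it also has $\iso=0$ for $\widehat R$.}

If $G=SO(n)$, then $\widehat R$ has no such frame. So $g(t)$ has positive isotropic
curvature, and (i) holds.

If $G=U(m)$, then $\widehat R$ has no such frame of the form $(u,-Ju,v,Jv)$, by
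\eqref{isoB} and the positive sectional curvature of $\CP^m$. By \eqref{isoB}
again, $g(t)$ has positive orthogonal bisectional curvature.
Theorem~\ref{frankel} gives $(M',J)\cong\CP^m$. Since $M$ is orientable, the deck
transformations of $M'\to M$ preserve orientation, so $M'=M$ by \eqref{fix}. The
original metric $g$ is K\"ahler for $J$, and (iii) holds. \qed

\medskip
The other theorem of \cite{Ses}, which answered a question of Micallef and Wang,
follows as well.

\begin{cor}
A compact, locally irreducible K\"ahler manifold of complex dimension $m\ge2$ with
nonnegative isotropic curvature is biholomorphic to $\CP^m$ or isometric to a
compact Hermitian symmetric space.
\end{cor}

\begin{proof}
Of the three groups in Step~2, only $U(m)$ commutes with a complex structure. So
if the metric is not locally symmetric, Steps 3 and 4 apply to the given $J$ and
yield $\CP^m$. If it is locally symmetric, it is Einstein by irreducibility, and
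$\Ric>0$ by Step~1. A compact K\"ahler manifold with $\Ric>0$ is simply connected
\cite{Kob}, so the manifold is globally symmetric.
\end{proof}

\end{document}
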